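\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{Random regular subgraphs of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every fixed $r\geq 3$, almost all $r$-regular spanning subgraphs of an $n$-vertex graph $G$ with minimum degree at least $(\frac12+\eps)n$ are Hamiltonian. The same holds whenever $G$ is a robust expander of linear minimum degree. For even $n$, we also show that a uniformly chosen $r$-regular spanning subgraph of $G$ is contiguous to the union of $r$ random disjoint perfect matchings of $G$. For complete graphs $G$, these are theorems of Robinson and Wormald, of Janson, and of Molloy, Robalewska, Robinson, and Wormald. The main tools are a sharp inequality for permanents and switchings along long alternating cycles, which we control with random walks.
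\end{abstract}

\maketitle

\section{Introduction}

A celebrated theorem of Robinson and Wormald~\cite{RW92,RW94} states that for fixed $r\geq 3$, almost all $r$-regular graphs are Hamiltonian. Call an $r$-regular spanning subgraph of a graph an \emph{$r$-factor}. Then their theorem says that a uniformly chosen $r$-factor of $K_n$ is Hamiltonian with high probability (whp), that is, with probability tending to $1$ as $n\to\infty$.

By Dirac's theorem, a graph of minimum degree at least $\frac n2$ is already Hamiltonian. Does a random $r$-factor of such a graph inherit a Hamilton cycle? Exactly at Dirac's bound, it need not. If two cliques of order $\frac n2$ are joined by a perfect matching, then a random $r$-factor can be disconnected with probability bounded away from $0$ (see Section~\ref{sec:dirac}). We show that the answer is positive for all $r\geq 3$ once the minimum degree is at least $(\frac12+\eps)n$.

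The property of these graphs that we need is robust expansion (see for example~\cite{KO}). For an $n$-vertex graph $G$ and $S\subseteq V(G)$, let $RN_\nu(S)$ consist of the vertices with at least $\nu n$ neighbours in $S$. If $|RN_\nu(S)|\geq |S|+\nu n$ whenever $\tau n\leq |S|\leq (1-\tau)n$, then $G$ is called a \emph{robust $(\nu,\tau)$-expander}. We write $G_r$ for a uniformly chosen $r$-factor of $G$.

\begin{thm}\label{thm:ham}
For all $r\geq 3$, $0<\nu\leq\tau<\frac{\delta}{4}$, and $\eta>0$, there is $n_0$ with the following property. Suppose that $n\geq n_0$, that $rn$ is even, and that $G$ is a robust $(\nu,\tau)$-expander on $n$ vertices with minimum degree at least $\delta n$. Then $G$ has an $r$-factor, and with probability at least $1-\eta$, the graph $G_r$ contains $\lfloor\frac{r-1}{2}\rfloor$ edge-disjoint Hamilton cycles.
\end{thm}

For odd $r$, this decomposes $G_r$ into Hamilton cycles and one perfect matching. Counting the edges at a set $S$ shows that for $\eps<\frac14$, any graph of minimum degree at least $(\frac12+\eps)n$ is a robust $(\frac{\eps^2}{4},\frac\eps2)$-expander. This gives the answer announced above.

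\begin{cor}\label{cor:dirac}
Fix $r\geq 3$ and $\eps>0$. If $rn$ is even and $G$ is an $n$-vertex graph of minimum degree at least $(\frac12+\eps)n$, then whp $G_r$ is Hamiltonian.
\end{cor}

Neither $\eps=0$ nor $r=2$ can be allowed here; the latter fails even for $K_n$.

Behind Theorem~\ref{thm:ham} is a description of the distribution of $G_r$. Two sequences of random graphs are \emph{contiguous} if the properties which hold whp are the same for both. Janson~\cite{Janson} and Molloy, Robalewska, Robinson, and Wormald~\cite{MRRW} proved that a random $r$-regular graph of even order is contiguous to a union of $r$ random disjoint perfect matchings. We extend this to all dense robust expanders.

\begin{thm}\label{thm:contig}
Fix $r\geq 3$ and $0<\nu\leq\tau<\frac\delta4$. For each large even $n$, let $G$ be a robust $(\nu,\tau)$-expander on $n$ vertices with minimum degree at least $\delta n$. Choose $r$ perfect matchings of $G$ independently and uniformly, and condition on their being pairwise disjoint. Then their union is contiguous to $G_r$. In particular, whp $G_r$ is $r$-edge-colourable.
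\end{thm}

The host $G$ need not be regular or quasirandom. For instance, it may be triangle-free or have a sparse bisection. So $G_r$ is in general not contiguous to a random regular graph, even if we ignore the labels of the vertices.

Several random versions of Dirac's theorem are known. Krivelevich, Lee, and Sudakov~\cite{KLS} showed that a graph of minimum degree at least $\frac n2$ whp stays Hamiltonian when each edge is kept with probability $\frac{C\log n}{n}$. Closest to Corollary~\ref{cor:dirac} is a theorem of Frieze and Johansson~\cite{FJ}: if the minimum degree is at least $(\frac12+\eps)n$ and each vertex selects $k$ random incident edges, then whp the selected edges contain a Hamilton cycle, provided $k$ is large in terms of $\eps$. The resilience theorem for random regular graphs of Condon, Espuny D\'iaz, Gir\~ao, K\"uhn, and Osthus~\cite{CEGKO} and the Hamiltonicity theorem for expanders of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy, and Sudakov~\cite{DMMPS} also require large degrees. Recent work on contiguity treats growing degrees~\cite{HLMPW} and hypergraphs~\cite{FPG}, with a complete host in both cases. To our knowledge, neither Corollary~\ref{cor:dirac} nor Theorem~\ref{thm:contig} was known for any fixed $r\geq 3$.

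\bigskip

We now outline the proofs. Theorem~\ref{thm:contig} is obtained by small subgraph conditioning, applied to the number $Y$ of proper $r$-edge-colourings. The difficulty is to determine $\bE[Y^2]$ up to a factor $1+o(1)$ when there is no exact formula for it. Two colourings differ by a permutation $\sigma_v$ of the colours at each vertex $v$. We express the normalised second moment as the expectation of a product of $r$ functions, where the $\sigma_v$ are independent and the $i$th function depends only on the values $\sigma_v(i)$. A comparison with a subcritical random mapping shows that each function is bounded in $L^q$ for every $q<2$. An inequality for permanents due to Bristiel and Caputo~\cite{BC} bounds the expectation by the product of the $L^p$-norms, where $p=\frac{r\log r}{\log r!}$. For $r\geq 3$ we have $p<2$, and so the product is uniformly integrable. It then suffices to consider typical permutations, for which the computation is Gaussian (see Lemma~\ref{lm:second}).

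For Theorem~\ref{thm:ham}, we may now work with independent perfect matchings. Two of them form a $2$-factor with few cycles. We merge these by switching along cycles of length $\Theta(\log n)$ which alternate between the $2$-factor and a third matching (see Lemma~\ref{lm:merge}). The end of a growing alternating path moves like a random walk on $G$. As this walk mixes in a bounded number of steps, the path soon meets the cycles that have to be merged, and its two ends soon become adjacent in $G$. We obtain so many such paths that the third matching closes one of them.

\bigskip

The technique of controlling switchings along long alternating cycles through the mixing of random walks is due to Granet and Joos~\cite{GJ}. The merging step also uses P\'osa's rotations~\cite{Posa} and the familiar device of growing trees of paths from both ends, as in~\cite{CFM}. Our count of perfect matchings (Lemma~\ref{lm:haf}) is the analogue of a formula of McCullagh~\cite{McC} for permanents. Yi~\cite{Yi} recently gave a closely related estimate for graphs of minimum degree $(\frac12+\eps)n$, and we use the Gaussian resummation from his paper.

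\section{Proof}

We begin by associating a random walk with $G$ and expressing numbers of perfect matchings in terms of its transition matrix. These formulas give contiguity (Lemma~\ref{lm:contig}). Afterwards we find Hamilton cycles in a union of independent matchings (Lemma~\ref{lm:planted}), and the two theorems follow quickly.

Throughout, $r,\nu,\tau,\delta$ are fixed, and $G=(V,E)$ runs through an arbitrary sequence of graphs as in Theorem~\ref{thm:ham} with $n\to\infty$. Implicit constants may depend on the fixed parameters. As the sequence is arbitrary, our conclusions are uniform in $G$ and we are free to pass to subsequences. We write $\|\cdot\|$ for the spectral norm, and $J$ for the $N\times N$ matrix with all entries $\frac1N$, where $N$ is clear from the context.

\subsection{Robust expanders and random walks}

The following matrix is the fractional perfect matching of maximum entropy, as studied by Cuckler and Kahn~\cite{CK}.

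\begin{lm}\label{lm:scaling}
There are weights $x_v=\Theta(n^{-1/2})$ such that the matrix $P$ with $P(u,v)=x_ux_v$ for $uv\in E$ and $P(u,v)=0$ otherwise is stochastic. Moreover, there is a constant $\ell$ such that all entries of $P^k$ are $\Omega(\frac1n)$ for all $k\geq\ell$.
\end{lm}

\begin{proof}
Let $e(S,S')$ count the ordered pairs in $S\times S'$ which are edges. We first show that all disjoint $S,T\subseteq V$ satisfy
\begin{equation}\label{eq:cut}
|S|-|T|+\frac{\nu}{6}(|S|+|T|)\leq \frac{4}{\nu^2n}\,e(S,V\setminus T).
\end{equation}
If $|T|\geq(1+\frac\nu2)|S|$, the left side is not positive, so assume otherwise. If $\tau n\leq|S|\leq(1-\tau)n$, then $|RN_\nu(S)\setminus T|\geq\frac{\nu n}{2}$. If not, then $|T|\leq 2\tau n\leq\frac{\delta n}{2}$, and every vertex has at least $\frac{\delta n}{2}$ neighbours outside $T$. In both cases $e(S,V\setminus T)\geq\frac12\nu^2n|S|$, and \eqref{eq:cut} follows.

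For $\theta\in\mathbb{R}^V$, let $\Psi(\theta)\coloneqq\frac1n\sum_{uv\in E}e^{\theta_u+\theta_v}-\sum_v\theta_v$. Apply \eqref{eq:cut} to $S=\{v:\theta_v>t\}$ and $T=\{v:\theta_v<-t\}$ and integrate over $t>0$. This gives
\[\sum_v\theta_v+\frac\nu6\|\theta\|_1\leq\frac{8}{\nu^2n}\sum_{uv\in E}\max\{\theta_u+\theta_v,0\}.\]
Since $e^s-8\nu^{-2}\max\{s,0\}$ is bounded below, we get $\Psi(\theta)\geq\frac\nu6\|\theta\|_1-O(n)$. As $\Psi(0)\leq n$, the function $\Psi$ has a minimiser $\theta$, and $\|\theta\|_1=O(n)$. It satisfies $e^{-\theta_u}=\frac1n\sum_{v\in N_G(u)}e^{\theta_v}$ for all $u$. By Jensen's inequality the right side is $\Omega(1)$, so $\theta$ is bounded above. The same equation then shows that $\theta$ is bounded below. Set $x_v\coloneqq e^{\theta_v}n^{-1/2}$.

By \cite[Lemma~2.2]{GJ}, in a large robust $(\nu,\tau)$-expander of minimum degree at least $\tau n$, any two distinct vertices are joined by at least $(\nu n)^{k-1}$ walks of length $k=\lceil\nu^{-1}\rceil+1$. Hence the off-diagonal entries of $P^k$, and so all entries of $P^{k+1}$, are $\Omega(\frac1n)$. Multiplying by $P$ does not decrease the smallest entry.
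\end{proof}

Call a sequence of symmetric stochastic $N\times N$ matrices $Q$ \emph{tame} if their entries are $O(\frac1N)$ and $\|Q-J\|\leq1-\gamma$ for a constant $\gamma\in(0,1)$. The rows of $Q-J$ have Euclidean norm $O(N^{-1/2})$. So, uniformly in $k\geq1$,
\begin{equation}\label{eq:tame}
Q^k(u,v)=\frac{1+O((1-\gamma)^k)}{N},\qquad
\det(I+Q)=2\exp\Big(\sum_{k\geq1}\frac{(-1)^{k-1}}{k}(\tr Q^k-1)\Big)=\Theta(1).
\end{equation}
By Lemma~\ref{lm:scaling}, we have $P^\ell=cJ+(1-c)P'$ for a constant $c>0$ and a symmetric stochastic matrix $P'$. Thus $P$ is tame.

We also use the following observation. If an $N\times N$ matrix $B$ has entries $O(\frac1N)$ and $\|(I+B)^{-1}\|=O(1)$, then
\begin{equation}\label{eq:resolvent}
I-(I+B)^{-1}=B(I+B)^{-1}=B-B(I+B)^{-1}B\quad\text{has entries }O(\tfrac1N).
\end{equation}
In particular, $(I+B)^{-1}$ is bounded as an operator on $\ell^\infty$. We set
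\[R\coloneqq P(I+P)^{-1}\qquad\text{and}\qquad\kappa\coloneqq2\det(I+P)^{-1/2}.\]
Then $R$ has entries $O(\frac1n)$ and largest eigenvalue $\frac12$, and $\kappa=\Theta(1)$.

\subsection{Counting perfect matchings}

The \emph{hafnian} $\haf Q$ of a symmetric matrix is the sum of $\prod_{uv\in M}Q(u,v)$ over all partitions $M$ of its index set into pairs.

\begin{lm}\label{lm:haf}
If $Q$ is tame and of even order $N$, then $\haf Q=(2+o(1))e^{-N/2}\det(I+Q)^{-1/2}$.
\end{lm}

\begin{proof}
Let $B\coloneqq Q-J$, and let $m_k$ be the sum of $\prod_{uv\in M}B(u,v)$ over all sets $M$ of $k$ disjoint pairs. Then
\[\Phi(z)\coloneqq\frac{\haf(J+zB)}{\haf J}=\sum_{k=0}^{N/2}c_km_kz^k,\qquad\text{where } c_k\coloneqq\prod_{j=0}^{k-1}\frac{N}{N-2j-1}.\]
We have $\haf J=(\sqrt2+o(1))e^{-N/2}$ and $\det(I+Q)=2\det(I+B)$. So we must show that $\Phi(1)=\det(I+B)^{-1/2}+o(1)$. Let $\rho\coloneqq1+\gamma$, so that $\rho\|B\|\leq1-\gamma^2$.

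Let $(\varphi_i)$ be an orthonormal eigenbasis of $B$ on $\one^\perp$, with eigenvalues $\mu_i$, and let $g_0,g_1,\dots$ be independent standard normal variables. For complex $z$ with $|z|\leq\rho$, put $\xi\coloneqq\sum_i(z\mu_i)^{1/2}g_i\varphi_i$ and $\zeta\coloneqq g_0N^{-1/2}\one+\xi$. Then $\bE[\zeta\zeta^\top]=J+zB$, and Wick's formula gives $\haf(J+zB)=\bE\prod_v\zeta_v$. With $s\coloneqq1-\frac1N$, the AM--GM inequality yields
\[\prod_v|\zeta_v|\leq\big(\|\zeta\|_2^2/N\big)^{N/2}\leq(es)^{-N/2}e^{s\|\zeta\|_2^2/2}.\]
Here $\|\zeta\|_2^2=g_0^2+|z|\sum_i|\mu_i|g_i^2$, and $\sum_i|\mu_i|\leq(N\tr B^2)^{1/2}=O(\sqrt N)$. Therefore
\[|\Phi(z)|\leq O(\sqrt N)\prod_i(1-\rho|\mu_i|)^{-1/2}=e^{O(\sqrt N)}.\]
By Cauchy's estimate, there is $k_0=\Theta(\sqrt N)$ such that the terms with $k>k_0$ contribute $o(1)$ to $\Phi(1)$.

For the other terms we resum as in~\cite{Yi}. Let $\chi(y)\coloneqq(1+y)e^{-y+y^2/2}=1+O(y^3)$. As $\sum_v\xi_v=0$, we have
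\[\sum_km_kz^k=\bE\prod_v(1+\xi_v)=\bE\Big[e^{-\xi^\top\xi/2}\prod_v\chi(\xi_v)\Big].\]
Let $z$ be real and small in terms of $N$. Absorb the factor $e^{-\xi^\top\xi/2}=\exp(-\frac z2\sum_i\mu_ig_i^2)$ into the Gaussian density, and integrate the Taylor series of the product term by term. We get
\[\sum_km_kz^k=\det(I+zB)^{-1/2}\Big(1+\sum_{j\geq1}D_j(z)\Big),\]
where $D_j(z)$ is obtained by applying Wick's formula, with second moments $zB(I+zB)^{-1}$, to the part of $\prod_v\chi(\xi_v)$ of degree $2j$. The function $D_j$ is holomorphic for $|z|\leq\rho$ and vanishes to order at least $j$ at $0$. So only $j\leq k_0$ matters for $m_0,\dots,m_{k_0}$.

Each monomial of degree $2j$ in $\prod_v\chi(\xi_v)$ involves at most $\frac{2j}{3}$ variables. As the Taylor coefficients of $\chi$ are absolutely summable, the absolute values of the coefficients of these monomials sum to at most $O(N/j)^{2j/3}$. By \eqref{eq:resolvent}, Wick's formula assigns to each monomial a value of modulus at most $O(j/N)^j$. Hence $\sum_{j\leq k_0}|D_j(z)|\leq\sum_{j\leq k_0}O(j/N)^{j/3}=o(1)$ for $|z|\leq\rho$.

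On this disc $\det(I+zB)^{-1/2}=\sum_ka_kz^k$ is bounded, because $\tr B$ and $\tr B^2$ are. By Cauchy's estimate, $a_k=O(\rho^{-k})$ and $m_k=a_k+o(\rho^{-k})$, uniformly in $k\leq k_0$. Finally, $c_k=O(1)$ for $k\leq k_0$, and $c_k\to1$ for each fixed $k$. Thus $\Phi(1)=\sum_ka_k+o(1)$.
\end{proof}

Given $f\colon V\to\{0,\dots,r\}$, replace each vertex $v$ by $f_v$ \emph{points}. Let $P[f]$ be the matrix on the $|f|\coloneqq\sum_vf_v$ points whose entry at a point of $u$ and a point of $v$ is $P(u,v)$. Set $Z(f)\coloneqq\haf P[f]$, which is $0$ if $|f|$ is odd.

For $\alpha\in\{\frac1r,1,r\}$, we call $f$ \emph{$\alpha$-balanced} if $h\coloneqq f-\alpha\one$ and $T\coloneqq P\diag(h)P$ satisfy
\begin{equation}\label{eq:balanced}
\max_{u,v}|T(u,v)|\leq n^{-7/5},\qquad\|Th\|_\infty\leq n^{-4/5},\qquad|h^\top Th|\leq n^{-1/5}.
\end{equation}
This holds, for instance, if $\|h\|_1=o(n^{3/5})$.

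\begin{lm}\label{lm:Z}
If $f$ is $\alpha$-balanced and $|f|$ is even, then
\begin{align}
Z(f)&=(1+o(1))\,\kappa\,\alpha^{|f|/2}e^{-\alpha n/2}\exp\Big(\frac{h^\top Rh}{2\alpha}\Big),\label{eq:Z}\\
Z(f)&\leq O(1)\prod_v\big((Pf)_v/e\big)^{f_v/2}.\label{eq:Zupper}
\end{align}
\end{lm}

\begin{proof}
Let $N\coloneqq|f|$, $Q\coloneqq P[f]/\alpha$, $\Delta\coloneqq\diag(h)/\alpha$, and $\eps\coloneqq Ph/\alpha=T\one/\alpha$. Then $\|\eps\|_\infty=O(n^{-2/5})$ and $N=(\alpha+o(1))n$. We regard vectors indexed by $V$ also as vectors indexed by the points, and write $\langle\cdot,\cdot\rangle$ for the inner product over the points. For such vectors, $Qw=P(I+\Delta)w$ and $\langle w,w'\rangle=\alpha w^\top(I+\Delta)w'$. In particular, $Q\one=\one+\eps$.

By \eqref{eq:balanced} and induction, $(P(I+\Delta))^{k-1}P-P^k$ has entries $O(n^{-7/5})$ for each fixed $k$. So for $k\geq2$,
\[\tr Q^k=\tr\big((P(I+\Delta))^k\big)=\tr P^k+\alpha^{-1}\tr(TP^{k-2})+o(1)=\tr P^k+o(1).\]
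Also $\tr Q=\tr P=0$. The largest eigenvalue of $Q$ is $1+O(n^{-2/5})$. Taking a constant even $k$ with $\tr P^k\leq\frac54$, we see that all other eigenvalues have modulus at most $2^{-1/k}$. Hence \eqref{eq:resolvent} applies to $Q$.

Write $\circ$ for the entrywise product. The map $y\mapsto-(I+Q)^{-1}(\eps+y\circ(\eps+Qy))$ is a contraction of an $\ell^\infty$-ball of radius $O(n^{-2/5})$ around $0$. Its fixed point $y$ satisfies
\begin{equation}\label{eq:fixed}
(\one+y)\circ Q(\one+y)=\one\qquad\text{and}\qquad\|y+(I+Q)^{-1}\eps\|_\infty=O(n^{-4/5}).
\end{equation}
So $Q'\coloneqq\diag(\one+y)\,Q\diag(\one+y)$ is stochastic. We again have $\tr Q'^k=\tr P^k+o(1)$ for each fixed $k$. Hence $Q'$ is tame, and $\det(I+Q')=(1+o(1))\det(I+P)$ by \eqref{eq:tame}.

Summing the first equation in \eqref{eq:fixed} over the points gives $-2\langle\one,y\rangle=\langle\one,\eps\rangle+2\langle\eps,y\rangle+\langle y,Qy\rangle$. Therefore
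\[-\sum_p\log(1+y_p)=\tfrac12\langle\one,\eps\rangle+\langle\eps,y\rangle+\tfrac12\langle y,(I+Q)y\rangle+o(1)=\tfrac12\langle\one,\eps\rangle-\tfrac12\langle\eps,(I+Q)^{-1}\eps\rangle+o(1).\]
As $Z(f)=\alpha^{N/2}\haf Q'/\prod_p(1+y_p)$, Lemma~\ref{lm:haf} yields
\begin{equation}\label{eq:Zraw}
Z(f)=(1+o(1))\,\kappa\,(\alpha/e)^{N/2}\exp\Big(\tfrac12\langle\one,\eps\rangle-\tfrac12\langle\eps,(I+Q)^{-1}\eps\rangle\Big).
\end{equation}
The eigenvalues of $I+Q$ are positive and at most $2+O(n^{-2/5})$. So the exponent is at most $\sum_p(\frac12\eps_p-\frac14\eps_p^2)+o(1)=\frac12\sum_p\log(1+\eps_p)+o(1)$. Since $\alpha(\one+\eps)=Pf$, this proves \eqref{eq:Zupper}.

Now let $w\coloneqq(I+P)^{-1}\eps$, so that $w=\eps-Pw$ and $\|w\|_\infty=O(n^{-2/5})$. By \eqref{eq:balanced}, the vector
\[(I+Q)w-\eps=P\Delta w=\alpha^{-2}Th-\alpha^{-1}Tw\]
has entries $O(n^{-4/5})$, and $\eps^\top\Delta w=\alpha^{-3}h^\top Th-\alpha^{-2}(Th)^\top w=o(1)$. Thus
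\[\langle\eps,(I+Q)^{-1}\eps\rangle=\langle\eps,w\rangle+o(1)=\alpha\eps^\top w+o(1)=\alpha^{-1}h^\top(P-R)h+o(1).\]
Substituting this and $\langle\one,\eps\rangle=N-\alpha n+\alpha^{-1}h^\top Ph$ into \eqref{eq:Zraw} gives \eqref{eq:Z}.
\end{proof}

For unbalanced $f$, a cruder bound is enough.

\begin{lm}\label{lm:bregman}
Every $f\colon V\to\{0,1\}$ satisfies $Z(f)\leq\prod_v\big((Pf)_v/e+O(\frac{\log n}{n})\big)^{f_v/2}$.
\end{lm}

\begin{proof}
Ordered pairs of perfect matchings correspond to permutations with only even cycles, so $Z(f)^2\leq\per P[f]$ (as in~\cite{AF}). Choose a constant $K\geq 1$ such that $\frac nKP$ has entries in $[0,1]$. The row of $\frac nKP[f]$ belonging to $v$ is a convex combination of $0/1$-vectors with at most $\lceil\frac nK(Pf)_v\rceil$ ones. By Br\'egman's theorem~\cite{Bregman}, a $0/1$-matrix with positive row sums $d_i$ has permanent at most $\prod_i(d_i!)^{1/d_i}$. The lemma follows because the permanent is linear in each row and $(d!)^{1/d}\leq\frac de+O(\log n)$ for $1\leq d\leq n$.
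\end{proof}

For regular $G$ and $W=\emptyset$, the next statement is \cite[Theorem~1.1]{GJ}.

\begin{cor}\label{cor:edge}
There is a constant $c>0$ as follows. Let $W\subseteq V$ with $|W|\leq cn$ and $n-|W|$ even, let $M$ be a uniformly chosen perfect matching of $G-W$, and let $u,v\notin W$. Then $\bP[uv\in M]=O(\frac1n)$. If $|W|\leq n^{0.58}$, then $\bP[uv\in M]=(1+o(1))P(u,v)$.
\end{cor}

\begin{proof}
All perfect matchings of $G-W$ have weight $\prod_{w\notin W}x_w$ in $Z(\one_{V\setminus W})$. Hence
\[\bP[uv\in M]=P(u,v)\,Z(\one_{V\setminus(W\cup\{u,v\})})/Z(\one_{V\setminus W}).\]
If $|W|\leq n^{0.58}$, then both vectors are $1$-balanced and their values of $h^\top Rh$ differ by $O(\frac{|W|+1}{n})$. So \eqref{eq:Z} gives the second assertion. For the first, fix $\tau'>\tau$ and $\delta'<\delta$ with $\tau'<\frac{\delta'}{4}$. If $c$ is small, then $G-W$ satisfies our standing assumptions with parameters $\frac\nu2,\tau',\delta'$. Apply the second assertion to this graph and the empty set.
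\end{proof}

\subsection{Moment estimates}

We use a weighted form of the configuration model~\cite{Bollobas}. Suppose that $d\colon V\to\{r-1,r\}$ equals $r$ at all but at most $r$ vertices and that $|d|$ is even. Choose a partition of the points into pairs with probability proportional to its term in $Z(d)$. Let $G^*(d)$ be the resulting multigraph on $V$. It has no loops and uses only edges of $G$. Each subgraph of $G$ with degrees $d$ has the same probability $\prod_vd_v!\,x_v^{d_v}/Z(d)$. By \eqref{eq:Z}, a bounded set of disjoint pairs which project to $u_1v_1,\dots,u_kv_k$ is present with probability
\begin{equation}\label{eq:local}
(1+o(1))\prod_{i=1}^k\frac{P(u_i,v_i)}{r}.
\end{equation}

The following notation lets us treat both parities of $n$ together. If $n$ is even, set $M_0\coloneqq V_0\coloneqq\emptyset$ and $V_i\coloneqq V$ for $i\in[r]$. If $n$ is odd, then $r$ is even. In this case, fix any matching $M_0=\{z_1z_2,\dots,z_{r-1}z_r\}$ in $G$, and set $V_0\coloneqq\{z_1,\dots,z_r\}$ and $V_i\coloneqq V\setminus\{z_i\}$. Let $M_1,\dots,M_r$ be independent, where $M_i$ is a uniformly chosen perfect matching of $G[V_i]$. Put $I_v\coloneqq\{i\in[r]:v\in V_i\}$, $d_v\coloneqq|I_v|$, and $G^*\coloneqq G^*(d)$.

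Let $Y$ be the number of ways to colour the pairs so that the colours at each vertex $v$ are exactly those in $I_v$. Summing over the colourings of the points gives
\begin{equation}\label{eq:first}
\bE[Y]=\frac{\prod_vd_v!\,\prod_{i=1}^rZ(\one_{V_i})}{Z(d)}\qquad\text{and}\qquad\frac{\bE[Y\phi(G^*)]}{\bE[Y]}=\bE[\phi(M_1\cup\dots\cup M_r)]
\end{equation}
for every function $\phi$ of multigraphs. Here and below, unions are taken with multiplicity.

The next inequality sharpens a result of Carlen, Lieb, and Loss~\cite{CLL}, which has exponent $2$.

\begin{lm}[{Bristiel and Caputo \cite[Corollary~1.14]{BC}}]\label{lm:BC}
Let $p\coloneqq\frac{r\log r}{\log r!}$. The permanent of a non-negative $r\times r$ matrix is at most the product of the $\ell^p$-norms of its rows.
\end{lm}

As $r^{r/p}=r!$, this says that a uniform permutation $\sigma$ of $[r]$ satisfies $\bE\prod_i\phi_i(\sigma(i))\leq\prod_i\bE[\phi_i(\sigma(i))^p]^{1/p}$ for all non-negative $\phi_i$. Now let $\sigma_1,\dots,\sigma_m$ be independent uniform permutations of $[r]$, and let $\phi_i\geq0$ be a function of $(\sigma_1(i),\dots,\sigma_m(i))$. Applying the inequality to one permutation at a time gives
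\begin{equation}\label{eq:BL}
\bE\prod_{i=1}^r\phi_i\leq\prod_{i=1}^r\bE[\phi_i^p]^{1/p}.
\end{equation}
Note that $p<2$, because $(r!)^2>r^r$ for $r\geq3$.

\begin{lm}\label{lm:second}
We have $\bE[Y^2]/\bE[Y]^2=(1+o(1))\det\big(I-\frac{1}{r-1}P\big)^{-(r-1)^2/2}$.
\end{lm}

\begin{proof}
Independently for each $v$, let $\sigma_v$ be a uniform permutation of $I_v$. For $i,j\in[r]$, let $f_{ij}$ be the indicator vector of $\{v\in V_i:\sigma_v(i)=j\}$ and let $h_{ij}\coloneqq f_{ij}-\frac1r\one$. A pairing respects two colourings of the points if and only if it only pairs points which have the same two colours. Hence $\bE[Y^2]=(\prod_vd_v!)^2\,\bE[\prod_{i,j}Z(f_{ij})]/Z(d)$. By \eqref{eq:first} and \eqref{eq:Z},
\begin{equation}\label{eq:Lambda}
\frac{\bE[Y^2]}{\bE[Y]^2}=(1+o(1))\kappa^{1-2r}\bE[\Lambda],\quad\text{where }\Lambda\coloneqq\prod_{i=1}^r\Lambda_i\text{ and }\Lambda_i\coloneqq r^{|V_i|/2}e^{n/2}\prod_{j=1}^rZ(f_{ij}).
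\end{equation}

\begin{claim}\label{cl:bal}
With probability $1-n^{-\omega(1)}$, all $f_{ij}$ are $\frac1r$-balanced.
\end{claim}

\begin{proof}[Proof of Claim]
The entries of $h=h_{ij}$ are independent and bounded, and they have mean $0$ outside $V_0$. The $k$th condition in \eqref{eq:balanced} asks that certain sums $\sum a_{w_1\dots w_k}h_{w_1}\cdots h_{w_k}$ with coefficients $O(n^{-2})$ have modulus at most $n^{3k/5-2}$. In the $2m$th moment of such a sum, a term vanishes if some index outside $V_0$ occurs exactly once. So this moment is $O_m(n^{km-4m})$, and the bound fails with probability $O_m(n^{-km/5})$. There are $O(n^2)$ sums, and $m$ is arbitrary.
\end{proof}

\begin{claim}\label{cl:ui}
The variables $\Lambda$ are uniformly integrable.
\end{claim}

\begin{proof}[Proof of Claim]
Fix $i\in[r]$ and a constant $\theta\in(0,1)$. Let $s_v\coloneqq\sigma_v(i)$ for $v\in V_i$, and let $s_v\coloneqq i$ otherwise. Put
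\[a_v\coloneqq r\sum_{u:\,s_u=s_v}P(v,u)\qquad\text{and}\qquad\Gamma\coloneqq\prod_{v\in V}(1-\theta+\theta a_v).\]
Recall that $a^\theta\leq1-\theta+\theta a$ for $a\geq0$. If all $f_{ij}$ are balanced, then \eqref{eq:Zupper} gives $\Lambda_i^{2\theta}\leq O(1)\prod_{v\in V_i}a_v^\theta=O(\Gamma)$. In any case, Lemma~\ref{lm:bregman} gives $\Lambda_i^{2\theta}\leq O(1)\prod_{v\in V_i}(a_v+O(\frac{\log n}{n}))^\theta\leq n^{O(1)}\Gamma$.

We show that $\bE[\Gamma]=O(1)$. As $|V_0|\leq r$, we lose only a constant factor by taking $s$ to be uniform on $[r]^V$. Form a random digraph in which, independently, each $v$ has no outgoing arc with probability $1-\theta$, and has the single outgoing arc $vu$ with probability $\theta P(v,u)$. Expanding the product shows that $\Gamma$ is the expectation, over this digraph, of $r^{\#\text{arcs}}$ times the indicator that $s$ is constant on every component. Each component is a tree or has exactly one cycle, and this cycle is directed. So averaging over $s$ leaves $r^{\#\text{cycles}}$. Writing $r=1+(r-1)$ and expanding over sets of disjoint cycles, we obtain
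\[\bE[r^{\#\text{cycles}}]\leq\exp\Big((r-1)\sum_{k\geq1}\frac{\theta^k\tr P^k}{k}\Big)=O(1).\]

Thus, for every fixed $q\in(0,2)$, we have $\bE[\Lambda_i^q]\leq n^{O(1)}$, and the balanced outcomes contribute $O(1)$ to this moment. By Claim~\ref{cl:bal} and H\"older's inequality with a moment between $q$ and $2$, the other outcomes contribute $o(1)$. So $\bE[\Lambda_i^q]=O(1)$. This remains true after conditioning on $(\sigma_v)_{v\in V_0}$, since each outcome has probability $\Omega(1)$. Take $p<q<2$ and apply \eqref{eq:BL} to the functions $\Lambda_i^{q/p}$ of the remaining permutations. We get $\bE[\Lambda^{q/p}]=O(1)$, which proves the claim.
\end{proof}

Let $H_v$ be the $r\times r$ matrix $(h_{ij}(v))_{i,j}$, and let $S\coloneqq\frac r2\sum_{u,v}R(u,v)\tr(H_u^\top H_v)$. Let $\mathcal{E}$ be the event that all $|f_{ij}|$ are even. By Claim~\ref{cl:bal} and \eqref{eq:Z}, whp
\begin{equation}\label{eq:typicalLambda}
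\Lambda=(1+o(1))\,\kappa^{r^2}e^S\,\one_{\mathcal{E}}.
\end{equation}

For $v\notin V_0$, the matrix $H_v$ has mean $0$, and
\[\bE[h_{ij}(v)h_{i'j'}(v)]=\tfrac{1}{r-1}\big(\one_{i=i'}-\tfrac1r\big)\big(\one_{j=j'}-\tfrac1r\big).\]
So its covariance is $\frac{1}{r-1}$ times an orthogonal projection of rank $(r-1)^2$. Define $S^*$ like $S$, with all $H_v$ replaced by independent centred Gaussian matrices of this covariance.

We compare $S$ and $S^*$ by Lindeberg's method. In both sums, the terms involving any given set of $O(\log n)$ vertices contribute $o(1)$ in probability, so we may ignore $V_0$. In both, the terms with $u=v$ contribute $\frac r2(r-1)\tr R+o(1)$ in probability. The rest is affine in each $H_v$, with a coefficient whose third absolute moment is $O(n^{-3/2})$. Replacing the $H_v$ one at a time therefore changes the expectation of a test function with three bounded derivatives by $O(n^{-1/2})$ in total. Hence $S$ and $S^*$ have the same limits in distribution along subsequences. Moreover,
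\[\bE[e^{S^*}]=\det\big(I-\tfrac{r}{r-1}R\big)^{-(r-1)^2/2}.\]
The eigenvalues of $\frac{r}{r-1}R$ are at most $\frac34$, and $\tr R$ and $\tr R^2$ are bounded. So $S^*$ is tight and $e^{S^*}$ is bounded in $L^{5/4}$.

It remains to deal with $\mathcal{E}$. Modulo $2$, the matrix $(|f_{ij}|)$ lies in the space $U$ of matrices with zero row and column sums, since every $|V_i|$ is even. This space has dimension $(r-1)^2$. It is spanned by the indicators of $2\times2$ submatrices, and so by the differences of permutation matrices. Hence a sum of $\lceil\log n\rceil$ independent uniform permutation matrices is asymptotically uniform on a coset of $U$. Fix $\lceil\log n\rceil$ vertices outside $V_0$ and condition on the permutations at all other vertices. This determines $S$ up to $o(1)$ in probability, while $\mathcal{E}$ still has probability $2^{-(r-1)^2}+o(1)$.

By \eqref{eq:typicalLambda} and Claim~\ref{cl:ui}, it follows that $\bE[\Lambda]=\kappa^{r^2}2^{-(r-1)^2}\bE[e^{S^*}]+o(1)$. Now use \eqref{eq:Lambda}, the definition of $\kappa$, and the identity $(I+P)(I-\frac{r}{r-1}R)=I-\frac{1}{r-1}P$.
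\end{proof}

We apply the small subgraph conditioning method of Robinson and Wormald in the following form, where $(x)_j$ denotes the falling factorial.

\begin{lm}[{Janson \cite[Theorem~1]{Janson}}]\label{lm:ssc}
Let $\lambda_k>0$ and $\beta_k>-1$ be constants with $\sum_k\lambda_k\beta_k^2<\infty$. For each $n$, let $Y\geq0$ be a random variable with positive mean, and let $X_k$ be non-negative integer random variables on the same space. Suppose that, as $n\to\infty$,
\begin{enumerate}
\item[(i)] the $X_k$ converge jointly in distribution to independent Poisson variables with means $\lambda_k$;
\item[(ii)] $\bE[Y\prod_k(X_k)_{j_k}]/\bE[Y]\to\prod_k(\lambda_k(1+\beta_k))^{j_k}$ for every finite sequence $(j_k)$ of non-negative integers;
\item[(iii)] $\bE[Y^2]/\bE[Y]^2\to\exp(\sum_k\lambda_k\beta_k^2)$.
\end{enumerate}
Then $Y/\bE[Y]$ converges in distribution to an almost surely positive random variable.
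\end{lm}

\begin{lm}\label{lm:contig}
The multigraphs $G^*$ and $M_1\cup\dots\cup M_r$ are contiguous, and each is simple with probability $\Omega(1)$. The multigraph $G^*(r\one)$ is also simple with probability $\Omega(1)$.
\end{lm}

\begin{proof}
Pass to a subsequence on which $\tr P^k\to t_k$ for every $k$. Note that $t_1=0$. For $k\geq2$, let $X_k$ count the cycles of length $k$, where a cycle of length $2$ is a pair of parallel edges. Set
\[\lambda_k\coloneqq\frac{(r-1)^kt_k}{2k}\qquad\text{and}\qquad\beta_k\coloneqq\frac{(-1)^k}{(r-1)^{k-1}}.\]

Consider a joint factorial moment of the $X_k$ in $G^*$ or in $G^*(r\one)$. A union of distinct cycles which are not all vertex-disjoint has more edges than vertices. So by \eqref{eq:local}, such families contribute $O(\frac1n)$, as do families which meet $V_0$. In any other family, the points can be chosen in $r(r-1)$ ways at each vertex. Closed walks with repeated vertices contribute $O(\frac1n)$ to products of the traces $\tr P^k$. Hence $\bE\prod_k(X_k)_{j_k}\to\prod_k\lambda_k^{j_k}$, and (i) follows.

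The same computation applies to $M_1\cup\dots\cup M_r$, with Corollary~\ref{cor:edge} in place of \eqref{eq:local}. A cycle of length $k$ has $(r-1)^k+(-1)^k(r-1)$ proper $r$-edge-colourings, so $\lambda_k$ is replaced by $\lambda_k(1+\beta_k)$. By \eqref{eq:first}, this is (ii). The Poisson limits for $X_2$ give the assertions about simplicity. Finally,
\[\sum_{k\geq2}\lambda_k\beta_k^2=\frac{(r-1)^2}{2}\sum_{k\geq1}\frac{t_k}{k(r-1)^k}=-\frac{(r-1)^2}{2}\lim_{n\to\infty}\log\det\big(I-\tfrac{1}{r-1}P\big),\]
so Lemma~\ref{lm:second} gives (iii).

Apply Lemma~\ref{lm:ssc}, omitting those $k$ for which $t_k=0$. It shows that events $A$ with $\bE[Y\one_A]=o(\bE[Y])$ satisfy $\bP[A]=o(1)$. The converse follows from (iii) and the Cauchy--Schwarz inequality. By \eqref{eq:first}, this is the required contiguity.
\end{proof}

\subsection{Switchings}

Let $m\coloneqq\lfloor\frac{r-1}{2}\rfloor$. For $j\in[m]$, let $F_j$ consist of $M_{2j-1}\cup M_{2j}$ and, if $n$ is odd, the edge $z_{2j-1}z_{2j}$. Then $F_j$ is a $2$-regular multigraph on $V$. The matching $M_r$ is kept for the switchings. We first show that the paths in $F_j$ resemble trajectories of the random walk $P$. Let $L\coloneqq\lceil n^{0.1}\rceil$.

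\begin{lm}\label{lm:typical}
Let $j\in[m]$. For each $v\in V$, the cycle $C_v$ of $F_j$ through $v$ satisfies $\bE[1/|C_v|]=O(\frac{\log n}{n})$. Moreover, there is $\eta=o(1)$ such that whp $F_j$ has at most $\log^2n$ cycles and
\begin{equation}\label{eq:typical}
\Big|\frac nL\sum_{i=0}^{L-1}P(u,v_i)P(v_{i+1},w)-P^3(u,w)\Big|\leq\frac\eta n
\end{equation}
for all $u,w\in V$ and all paths $v_0\dots v_L$ in $F_j-V_0$.
\end{lm}

\begin{proof}
Reveal $C_v$ edge by edge, starting at $v$. For the cycle to close at a given length $k\leq\frac{cn}{2}$, the last revealed edge has to end in a prescribed vertex. By Corollary~\ref{cor:edge}, this has probability $O(\frac1n)$. Summing over $k$ gives the first assertion. The number of cycles is $\sum_v1/|C_v|$, so by Markov's inequality it is whp at most $\log^2n$.

Now fix $u,w,v_0$ and one of the two matchings. Reveal the alternating walk $v_0,v_1,\dots,v_L$ that starts with this matching. If it returns to $v_0$ or meets $V_0$, continue it instead as a Markov chain with transition matrix $P$. By Corollary~\ref{cor:edge}, the law of $v_{i+1}$ given the past is always within total variation distance $o(1)$ of $P(v_i,\cdot)$.

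Fix $\eta>0$ and then a large constant $s$. Given $v_0,\dots,v_{i-s}$, the law of $(v_i,v_{i+1})$ is within distance $O((1-\gamma)^s)+o(1)$ of the distribution $\frac1nP(\cdot,\cdot)$, by \eqref{eq:tame}. So the bounded variable $n^2P(u,v_i)P(v_{i+1},w)$ has conditional mean within $\frac\eta2$ of $nP^3(u,w)$. Apply Azuma's inequality to each residue class of $i$ modulo $s+1$. It shows that \eqref{eq:typical} fails with probability $e^{-\Omega(L)}$. Take a union bound over the $2n^3$ choices, and then let $\eta$ tend to $0$ sufficiently slowly.
\end{proof}

Call a $2$-factor of $G$ \emph{typical} if it has the two properties in the second assertion of Lemma~\ref{lm:typical}. To \emph{query} a vertex means to reveal its partner in a random perfect matching. The next lemma carries out one switching.

\begin{lm}\label{lm:merge}
Let $F$ be a disconnected $2$-factor of $G$ which differs from a typical $2$-factor in at most $\log^4n$ edges. Let $ab$ be an edge of a shortest cycle $C$ of $F$. Let $W_0\subseteq W\subseteq V$, where $|W|\leq n^{0.57}$, $a,b\in W\setminus W_0$, and $n-|W_0|$ is even. Let $M$ be a uniformly chosen perfect matching of $G-W_0$. Then there is a procedure which queries $O(n^{0.56})$ vertices, none of them in $W\setminus\{a,b\}$, and with probability $1-n^{-\Omega(1)}$ finds a $2$-factor $F'$ such that
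\begin{enumerate}
\item[(i)] $F'$ arises from $F$ by exchanging $O(\log n)$ edges for revealed edges of $M$, and $ab$ is the only removed edge which meets $W$;
\item[(ii)] one cycle of $F'$ covers the vertices of $C$ and of at least one further cycle of $F$, and all other cycles of $F'$ are cycles of $F$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $D\coloneqq\lceil0.55\log_2n\rceil$ and $D'\coloneqq\lceil0.01\log_2n\rceil$. We grow a tree $\cA$ with root $a$, and then a tree $\cB$ with root $b$, in breadth-first order. We process the nodes of $\cA$ of depth less than $D$ and the nodes of $\cB$ of depth at most $D+D'$. Initially the vertices of $W$ are \emph{seen}. A node $x$ is processed as follows.
\begin{itemize}
\item If the partner of $x$ is already known, then $x$ gets no children.
\item Otherwise query $x$, and let $y$ be its partner. If $y$ and its two neighbours in $F$ are all unseen, then these two neighbours become the children of $x$. In any case, $y$ and all children of $x$ are now seen.
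\end{itemize}
We make $O(n^{0.56})$ queries, and at most $2n^{0.57}$ vertices are ever seen. So Corollary~\ref{cor:edge} applies to the unrevealed part of $M$ at all times.

Let $x$ be a node of $\cA$ and $x'$ a node of $\cB$. The branches leading to $x$ and $x'$ correspond to vertex-disjoint paths from $a$ and $b$ which alternate between $M\setminus E(F)$ and $E(F)$. Let $F(x,x')$ be the symmetric difference of $F-ab$ with these two paths. It is a spanning graph consisting of a path from $x$ to $x'$ and some cycles. Call such a cycle \emph{old} if it is a cycle of $F$, and \emph{new} otherwise. Let $\psi(x,x')$ be the number of new cycles, increased by $1$ if all cycles of $F$ other than $C$ are still present.

Call $(x,x')$ \emph{good} if $x$ has depth $D$, $\psi(x,x')=0$, $xx'\in E$, the node $x'$ is processed, and just before this happens the partners of $x$ and $x'$ are unknown. If $xx'\in M$ for a good pair, then $F'\coloneqq F(x,x')+xx'$ satisfies (i) and (ii).

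\begin{claim}\label{cl:good}
With probability $1-n^{-\Omega(1)}$, there are at least $\frac12n^{1.09}$ good pairs.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\eps>0$ be a small constant. To each word $\omega\in\{0,1\}^{2D}$ we assign a \emph{trajectory} of pairs. It starts at $(a,b)$, takes $D$ steps down $\cA$, and then takes $D+D'$ steps down $\cB$. It \emph{dies} if it has to leave a node without children.

Before each step, direct the path of the current graph $F(x,x')$ towards the end which is about to move, and direct the cycles by some fixed rule. Write $v^+$ and $v^-$ for the successor and predecessor of $v$. If $y$ is the partner of the moving end and the trajectory does not die, then the children of this end are $y^+$ and $y^-$. If $y$ lies on a cycle, moving to either child absorbs this cycle into the path. If $y$ lies on the path, then moving to $y^+$ is a P\'osa rotation and leaves the cycles unchanged, while moving to $y^-$ turns the part of the path from $y$ onwards into a new cycle.

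For $i\leq2D$, call step $i$ \emph{forced} if $y$ is among the last $\eps n$ vertices of the path. The trajectory moves to $y^-$ if $i\leq2D$, step $i$ is not forced, and $\omega_i=1$. In all other cases it moves to $y^+$. Thus all new cycles have length at least $\eps n$, and so $\psi\leq\eps^{-1}+1$ throughout. In the last $D'$ steps no cycle is created, and $\psi$ does not increase.

Fix $\omega$. We bound the probabilities of three bad events.

The first is that the trajectory dies, or that one of its nodes is found as the partner of a queried vertex. A query returns a vertex which is seen, or has a seen neighbour in $F$, with probability $O(n^{-0.43})$. Once a node has been created, the later queries return it with probability $O(n^{-0.44})$. As the trajectory has $O(\log n)$ nodes, this event has probability at most $n^{-0.4}$.

The second is that more than $0.01\log_2n$ steps are forced. Given the past, each step is forced with probability at most $K\eps$, where $K$ does not depend on $\eps$. So for small $\eps$, this event has probability at most $2^{2D}(K\eps)^{0.01\log_2n}\leq n^{-1}$.

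The third is that the trajectory survives, but in its last $D'$ steps visits no pair with $\psi(x,x')=0$ and $xx'\in E$. Let $x$ be its final node in $\cA$. For $0\leq i\leq D'$, let $x_i$ be its node of depth $D+i$ in $\cB$, and let $\cH_i$ be the history of the procedure up to the creation of $x_i$. We read $P(x_i,\cdot)$ as $0$ if the trajectory dies before reaching this depth.

The graph $F(x,x_i)$ differs from a typical $2$-factor in $O(\log^4n)$ edges. So all but $O(L\log^4n)$ of its arcs can be split into directed paths of length $L$ which lie in that $2$-factor and avoid $V_0$. Summing \eqref{eq:typical} over these paths gives, for every $w\in V$,
\[\sum_{y\neq x_i}P(x_i,y)P(y^+,w)=P^3(x_i,w)+o(\tfrac1n).\]
Given $\cH_i$, the law of the partner of $x_i$ is within distance $o(1)$ of $P(x_i,\cdot)$, and the trajectory survives the next step with probability $1-o(1)$. Therefore $\bE[P(x_{i+1},w)\mid\cH_i]=P^3(x_i,w)+o(\frac1n)$, uniformly in $w$. As the columns of $P^{k-1}$ sum to $1$, this implies $\bE[P^k(x_{i+1},w)\mid\cH_i]=P^{k+2}(x_i,w)+o(\frac1n)$ for all $k\geq1$. Iterating, with $\ell$ as in Lemma~\ref{lm:scaling}, we obtain
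\begin{equation}\label{eq:mix}
\bE[P(x_{i+\ell},w)\mid\cH_i]=P^{2\ell+1}(x_i,w)+o(\tfrac1n)=\Omega(\tfrac1n).
\end{equation}

Suppose that $\psi(x,x_i)>0$. Let $U$ be the vertex set of a new cycle if there is one, and let $U\coloneqq V\setminus V(C)$ otherwise. Since $|C|\leq\frac n2$, we have $|U|\geq\eps n$. By \eqref{eq:mix}, with probability $\Omega(1)$ the trajectory survives $\ell+1$ more steps and the partner of $x_{i+\ell}$ lies in $U$. In this case a cycle in $U$ is absorbed during these steps, and $\psi$ drops. If instead $\psi(x,x_i)=0$, then \eqref{eq:mix} with $w=x$ shows that $xx_{i+\ell}\in E$ with probability $\Omega(1)$.

So, whatever the history, a block of $(\ell+1)(\lceil\eps^{-1}\rceil+2)$ steps of a living trajectory contains a pair with $\psi(x,x')=0$ and $xx'\in E$ with probability $\Omega(1)$. Hence the third event has probability $e^{-\Omega(D')}=n^{-\Omega(1)}$.

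By Markov's inequality, with probability $1-n^{-\Omega(1)}$ at least half of all words avoid the three events. The trajectory of such a word visits a good pair in its last $D'$ steps, having made at most $0.01\log_2n$ forced steps. The pair determines both branches, and hence determines which steps are forced and the letters $\omega_i$ at the other steps. So each good pair arises from at most $n^{0.01}$ of these words. As $2^{2D}\geq n^{1.1}$, the claim follows.
\end{proof}

Just before a node $x'$ of $\cB$ is processed, we know the number $g(x')$ of good pairs $(x,x')$. By Corollary~\ref{cor:edge}, one of them lies in $M$ with conditional probability at least $c'g(x')/n$, for a constant $c'>0$. Consider $\exp(c'\sum g(x')/n)$, with the sum over the nodes of $\cB$ processed so far, multiplied by the indicator that no good pair has yet been found in $M$. This is a supermartingale. So the probability that there are at least $\frac12n^{1.09}$ good pairs and none lies in $M$ is at most $\exp(-\frac12c'n^{0.09})$. Together with Claim~\ref{cl:good}, this proves the lemma.
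\end{proof}

\begin{lm}\label{lm:planted}
Whp, $M_0\cup M_1\cup\dots\cup M_r$ has a repeated edge or contains $m$ edge-disjoint Hamilton cycles.
\end{lm}

\begin{proof}
Reveal $F_1,\dots,F_m$. On each of their cycles, \emph{mark} a uniformly chosen edge and its two ends. By Lemma~\ref{lm:typical}, a given vertex is marked in $F_j$ with probability $O(\frac{\log n}{n})$, and these events are independent for different $j$. So whp the marked edges are pairwise vertex-disjoint and avoid $V_0$. We may assume this, and also that all $F_j$ are simple and typical.

For $j=1,\dots,m$ in turn, we transform $F_j$ into a Hamilton cycle by repeated use of Lemma~\ref{lm:merge}, where $M$ is the unrevealed part of $M_r$. The set $W_0$ consists of $V\setminus V_r$ and the ends of the revealed edges of $M_r$. The set $W$ consists of $W_0$ and all marked vertices. For $ab$ we take an edge which was marked in $F_j$ and lies on a shortest cycle of the current $2$-factor. By (i) and (ii), every cycle of the current $2$-factor always contains such an edge.

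There are $O(\log^2n)$ applications. Hence each $F_j$ is changed in $O(\log^3n)$ edges, and $|W|=O(n^{0.56}\log^2n)$ throughout. A marked vertex is not queried before its edge is used. The probability that some query returns a marked vertex is $O(n^{-0.44}\log^4n)$, so whp we always have $a,b\notin W_0$. Each application fails with probability $n^{-\Omega(1)}$, and so whp all of them succeed. An application only inserts edges of $M_r$ which it has itself revealed. So if the union has no repeated edge, the $m$ Hamilton cycles are edge-disjoint.
\end{proof}

\subsection{Proof of Theorems \ref{thm:ham} and \ref{thm:contig}}

What remains is to pass from multigraphs to simple graphs and, for odd $n$, to choose $M_0$.

\begin{proof}[Proof of Theorem~\ref{thm:contig}]
By Lemma~\ref{lm:contig}, the multigraphs $G^*$ and $M_1\cup\dots\cup M_r$ are contiguous, and each is simple with probability $\Omega(1)$. So they remain contiguous when both are conditioned on being simple. The conditioned models are the two in the theorem.
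\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
By Lemma~\ref{lm:contig}, $G^*(r\one)$ is simple with probability $\Omega(1)$. So $G$ has an $r$-factor, and $G_r$ is distributed as $G^*(r\one)$ conditioned on being simple.

By Lemmas~\ref{lm:contig} and~\ref{lm:planted}, whp $G^*\cup M_0$ has a repeated edge or contains $m$ edge-disjoint Hamilton cycles. By Lemma~\ref{lm:contig} and \eqref{eq:local}, it is simple with probability $\Omega(1)$. Given that it is simple, it is uniform among the $r$-factors of $G$ which contain $M_0$. So almost all these $r$-factors contain $m$ edge-disjoint Hamilton cycles, uniformly in the choice of $M_0$. For even $n$ we are done.

For odd $n$, fix distinct vertices $z_1,z_3,\dots,z_{r-1}$. Independently for each $j$, let $z_{2j}$ be a uniformly chosen neighbour of $z_{2j-1}$ in $G_r$. By \eqref{eq:local}, the probability that two of the fixed vertices are at distance at most $2$ in $G_r$ is $O(\frac1n)$. So whp the edges $z_{2j-1}z_{2j}$ form a matching $M_0$. Given $M_0$, the graph $G_r$ is uniform among the $r$-factors containing it, and the previous paragraph applies.
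\end{proof}

\section{Conclusion}

We have shown that two basic properties of random regular graphs, Hamiltonicity and contiguity with a union of perfect matchings, persist when $K_n$ is replaced by any dense robust expander. We close with one more consequence and with the limits of our results.

\subsection{Unions of random factors}

Let $G$ be as in Theorem~\ref{thm:contig}, and let $r=r_1+\dots+r_k\geq3$, where the $r_i$ are positive integers different from $2$. Take independent copies of $G_{r_1},\dots,G_{r_k}$ and condition on their being edge-disjoint. Then their union is contiguous to $G_r$. Indeed, contiguity is preserved by finite products and by conditioning on events of probability $\Omega(1)$. So by Theorem~\ref{thm:contig} and Lemma~\ref{lm:contig}, both models are contiguous to the union of $r$ disjoint random perfect matchings.

\subsection{The Dirac threshold}\label{sec:dirac}

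Let $n$ be divisible by $4$, and let $G$ consist of two cliques of order $\frac n2$ joined by a perfect matching. Let $N_j$ count the $r$-factors with $j$ edges between the cliques, and note that $j$ has to be even. Given such a factor with $j\geq2$, delete two of its crossing edges. Also delete one of its edges in each clique, at distance at least $2$ from these in the factor. Then restore the degrees by joining each end of the two crossing edges to an end of the edge deleted in its clique.

This switching can be done in $\Omega(j^2n^2)$ ways and undone in $O(n^2)$ ways. Hence $N_j=O(j^{-2})N_{j-2}$, and so $\sum_jN_j=O(N_0)$. Thus $G_r$ is disconnected with probability $\Omega(1)$, although $G$ has minimum degree $\frac n2$. We do not know whether minimum degree $\frac n2+\omega(1)$ is enough in Corollary~\ref{cor:dirac}. Our proof needs $\|P-J\|$ to be bounded away from $1$.

\subsection{Even and growing degrees}

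For even $r\geq4$, Kim and Wormald~\cite{KW} proved that a random $r$-regular graph whp decomposes into Hamilton cycles. Theorem~\ref{thm:ham} gives one cycle fewer for even $r$, because one matching is reserved for the switchings. It would be interesting to obtain the last cycle, and to allow $r$ to grow with $n$.

\begin{thebibliography}{99}

\bibitem{AF}
N.~Alon and S.~Friedland.
The maximum number of perfect matchings in graphs with a given degree sequence.
\emph{Electron. J. Combin.}, 15:N13, 2008.

\bibitem{Bollobas}
B.~Bollob\'as.
A probabilistic proof of an asymptotic formula for the number of labelled regular graphs.
\emph{European J. Combin.}, 1:311--316, 1980.

\bibitem{Bregman}
L.~M. Br\'egman.
Some properties of nonnegative matrices and their permanents.
\emph{Soviet Math. Dokl.}, 14:945--949, 1973.

\bibitem{BC}
A.~Bristiel and P.~Caputo.
Entropy inequalities for random walks and permutations.
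\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 60:54--81, 2024. arXiv:2109.06009.

\bibitem{CLL}
E.~Carlen, E.~H. Lieb, and M.~Loss.
An inequality of Hadamard type for permanents.
\emph{Methods Appl. Anal.}, 13:1--17, 2006.

\bibitem{CEGKO}
P.~Condon, A.~Espuny D\'iaz, A.~Gir\~ao, D.~K\"uhn, and D.~Osthus.
Dirac's theorem for random regular graphs.
\emph{Combin. Probab. Comput.}, 30:17--36, 2021.

\bibitem{CFM}
C.~Cooper, A.~Frieze, and M.~Molloy.
Hamilton cycles in random regular digraphs.
\emph{Combin. Probab. Comput.}, 3:39--49, 1994.

\bibitem{CK}
B.~Cuckler and J.~Kahn.
Entropy bounds for perfect matchings and Hamiltonian cycles.
\emph{Combinatorica}, 29:327--335, 2009.

\bibitem{DMMPS}
N.~Dragani\'c, R.~Montgomery, D.~Munh\'a Correia, A.~Pokrovskiy, and B.~Sudakov.
Hamiltonicity of expanders: optimal bounds and applications.
\emph{arXiv:2402.06603}, 2024.

\bibitem{FJ}
A.~Frieze and T.~Johansson.
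On random $k$-out subgraphs of large graphs.
\emph{Random Structures Algorithms}, 50:143--157, 2017.

\bibitem{FPG}
A.~Frieze and X.~P\'erez-Gim\'enez.
Contiguity of unions of perfect matchings and random regular uniform hypergraphs.
\emph{arXiv:2611.16160}, 2026.

\bibitem{GJ}
B.~Granet and F.~Joos.
Random perfect matchings in regular graphs.
\emph{Random Structures Algorithms}, 64:3--14, 2024.

\bibitem{HLMPW}
L.~Hollom, L.~Lichev, A.~Mond, J.~Portier, and Y.~Wang.
Monotonicity and decompositions of random regular graphs.
\emph{arXiv:2505.22875}, 2025.

\bibitem{Janson}
S.~Janson.
Random regular graphs: asymptotic distributions and contiguity.
\emph{Combin. Probab. Comput.}, 4:369--405, 1995.

\bibitem{KW}
J.~H. Kim and N.~C. Wormald.
Random matchings which induce Hamilton cycles, and Hamiltonian decompositions of random regular graphs.
\emph{J. Combin. Theory Ser. B}, 81:20--44, 2001.

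\bibitem{KLS}
M.~Krivelevich, C.~Lee, and B.~Sudakov.
Robust Hamiltonicity of Dirac graphs.
\emph{Trans. Amer. Math. Soc.}, 366:3095--3130, 2014.

\bibitem{KO}
D.~K\"uhn and D.~Osthus.
Hamilton decompositions of regular expanders: a proof of Kelly's conjecture for large tournaments.
\emph{Adv. Math.}, 237:62--146, 2013.

\bibitem{McC}
P.~McCullagh.
An asymptotic approximation for the permanent of a doubly stochastic matrix.
\emph{J. Stat. Comput. Simul.}, 84:404--414, 2014.

\bibitem{MRRW}
M.~Molloy, H.~Robalewska, R.~W. Robinson, and N.~C. Wormald.
1-factorizations of random regular graphs.
\emph{Random Structures Algorithms}, 10:305--321, 1997.

\bibitem{Posa}
L.~P\'osa.
Hamiltonian circuits in random graphs.
\emph{Discrete Math.}, 14:359--364, 1976.

\bibitem{RW92}
R.~W. Robinson and N.~C. Wormald.
Almost all cubic graphs are Hamiltonian.
\emph{Random Structures Algorithms}, 3:117--125, 1992.

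\bibitem{RW94}
R.~W. Robinson and N.~C. Wormald.
Almost all regular graphs are Hamiltonian.
\emph{Random Structures Algorithms}, 5:363--374, 1994.

\bibitem{Yi}
Z.~Yi.
Diffuse Gaussian truncation for deterministic approximate counting.
\emph{arXiv:2609.04079}, 2026.

\end{thebibliography}

\end{document}
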